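\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\zz}{{\mathbb{Z}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\reg}{{\mathcal{R}}}
\newcommand{\ev}{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}

\title{\bf Normal form and poles of semiregular quaternionic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a global normal form for semiregular functions of one quaternionic variable. It holds on every slice domain, symmetric or not, and more generally on every speared domain. Each such function equals $u*\varphi*v$, where $\varphi$ preserves a prescribed complex line and $u,v$ are regular functions with symmetrization $1$. It follows that each semiregular function is the sum of a regular function and the regular reciprocal of a regular function. In particular it is a global quotient in lowest terms, and the regular functions form a B\'ezout domain of stable rank one. We also determine exactly which distributions of poles occur.
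\end{abstract}


\section{Introduction}

Let $\hh$ be the algebra of quaternions and $\s=\{I\in\hh : I^2=-1\}$ its sphere of imaginary units. For $I\in\s$ and a domain $\Omega\subseteq\hh$, put $L_I=\rr+I\rr$ and $\Omega_I=\Omega\cap L_I$. We write $\hh_I$ for $\hh$ regarded as a complex vector space by left multiplication by $L_I$. Regular functions were introduced by Gentili and Struppa in \cite{advances}, and semiregular functions by Stoppato in \cite{poles}. We use the following form of their definitions.

\begin{defi}\label{definition}
A function $f:\Omega\to\hh\cup\{\infty\}$ is \textnormal{semiregular} if, for every $I\in\s$, its restriction $f_I$ to $\Omega_I$ is a meromorphic $\hh_I$-valued function, equal to $\infty$ exactly at its poles. It is \textnormal{regular} if, moreover, it never takes the value $\infty$. For $p\in\Omega_I$, the \textnormal{order} $ord_f(p)$ is the order of the pole of $f_I$ at $p$, or $0$ if there is no pole. We say that $f$ \textnormal{preserves} $L_I$ if $f(\Omega_I)\subseteq L_I\cup\{\infty\}$.
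\end{defi}

A function which is semiregular in the sense of \cite{poles} satisfies this definition once it is given its limiting values along the slices. Three kinds of domains will appear.

\begin{defi}
A domain $\Omega\subseteq\hh$ is \textnormal{symmetric} if it contains the sphere $x+y\s$ whenever it contains one of its points. It is a \textnormal{slice domain} if it meets $\rr$ and every $\Omega_I$ is connected. It is \textnormal{speared} if every connected component of every $\Omega_I$ meets $\rr$.
\end{defi}

Speared domains were introduced by Ghiloni and Stoppato \cite{speared}, and they include all slice domains. They are exactly the domains on which a function that is holomorphic on every slice is determined by its values on the real axis. Indeed, the indicator function of a component of $\Omega_I$ missing $\rr$ is such a function. On a speared domain there is a product $f*g$, together with a conjugate $f^c$, a symmetrization $f^s=f*f^c$ and a reciprocal $f^{-*}$. On the real axis they reduce to $fg$, $\bar f$, $|f|^2$ and $f^{-1}$; we construct them in section \ref{surfacesection}. A regular function $u$ is called \textit{invertible} if $u^{-*}$ is regular, and \textit{unimodular} if $u^s\equiv1$.

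The starting point of this paper is the main result of \cite{poles}.

\begin{thm}[Stoppato]\label{source}
Suppose that $f$ is semiregular on the ball $B(0,R_0)$, that $R<R_0$ and that $I\in\s$. Then on $B(0,R)$ we have $f=P^{-*}*g$, with $g$ regular and $P$ a polynomial whose coefficients lie in $L_I$. The poles of $f$ form isolated real points and isolated spheres $x+y\s$. The order is constant on each of these spheres, except at one point at most, where it is smaller.
\end{thm}

On symmetric domains much has been added since. The theory of poles was carried over to symmetric slice domains in \cite{singularities} and to alternative algebras in \cite{alternative}. A Mittag-Leffler theorem is proven in \cite{mittag}. Prezelj and Vlacci \cite{cousin} solved the Cousin problems, interpolated jets and proved that every divisor is principal. In particular, the passage to a smaller domain in theorem \ref{source} is known to be unnecessary in the symmetric case. Bisi and Winkelmann \cite{prescribing} prescribed zeros and values over alternative algebras. Gentili, Sarfatti and Struppa \cite{ideals} proved that finitely many regular functions without common zeros generate the unit ideal.

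The work closest to our main theorem is that of Altavilla and Bisi \cite{models}, which builds on the invariants found in \cite{invariants}. They show that a regular function cannot in general be conjugated to one which preserves a complex line. On symmetric domains with simply connected base they construct a substitute, called a semi-model: a function with the same symmetrization and the same real and spherical zeros, whose other zeros lie in one complex line. Their construction also covers the octonions, which we do not consider.

Without symmetry the situation is different, because a regular function need not extend to the symmetric completion of its domain \cite{douren}. Gentili and Stoppato \cite{local, geometric} developed the theory of slice domains by means of a local representation formula. It describes zeros and poles separately on each \textit{spherical cap}, that is, on each connected component of a set $(x+y\s)\cap\Omega$. Semi-global and global extension theorems for speared domains are proven in \cite{speared}.

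Our main result, proven in section \ref{normalsection}, reduces an arbitrary semiregular function to a single complex meromorphic function.

\begin{thm}[Normal form]\label{intronormal}
Let $f$ be semiregular on a speared domain $\Omega$ and let $I\in\s$. There exist unimodular regular functions $u,v$ on $\Omega$ and a semiregular function $\varphi$ on $\Omega$ preserving $L_I$ such that
\begin{equation}
f=u*\varphi*v .
\end{equation}
\end{thm}

Neither of the factors $u,v$ can be omitted. We also show that $f^s$ and the spherical multiplicities and orders of $f$ are a complete set of invariants for multiplication by unimodular functions on both sides. In section \ref{quotientsection} we derive the following strengthening of the quotient representation.

\begin{thm}\label{introsum}
Let $f$ be semiregular on a speared domain $\Omega$. There exist regular functions $g$ and $h\not\equiv0$ on $\Omega$ such that
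\begin{equation}
f=g+h^{-*}.
\end{equation}
Thus $f=h^{-*}*(h*g+1)=(g*h+1)*h^{-*}$, and both quotients are in lowest terms. The ring of regular functions on $\Omega$ is a left and right B\'ezout domain of stable rank one.
\end{thm}

To our knowledge, the normal form, the decomposition $f=g+h^{-*}$ and the statement on the stable rank are new even when $\Omega$ is a ball or the whole of $\hh$. For non-symmetric domains we know of no earlier global quotient representation at all. It cannot be reduced to the symmetric case: in example \ref{sheets}, no denominator extends to the symmetric completion.

The proofs take place on a Riemann surface, spread over $\cc$, which we attach to $\Omega$ in section \ref{surfacesection}. Its construction groups the caps of each sphere into \textit{classes}, by a rule which involves only the shape of $\Omega$. Each real point is a class, and on a symmetric domain the other classes are the spheres. In section \ref{polesection} we prove the second half of theorem \ref{source} in this generality, along with its converse.

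\begin{thm}[Structure of the poles]\label{intropoles}
Let $\Omega$ be a speared domain. The classes on which a semiregular function has poles form a locally finite family in $\Omega$. The order is constant on each of them, except at one point at most, where it is smaller. Conversely, every distribution of orders with these properties is that of a semiregular function on $\Omega$.
\end{thm}


\section{Preliminary results}\label{preliminarysection}

We work with the complexified algebra $\hh_\cc=\{a+\iota b : a,b\in\hh\}$, whose center is $\cc=\rr+\iota\rr$, as in the approach of Ghiloni and Perotti \cite{stem}. For $z=x+\iota y\in\cc$ and $I\in\s$, let $z_I=x+yI$. Define
$$\tau(a+\iota b)=a-\iota b,\qquad (a+\iota b)^c=\bar a+\iota\bar b,\qquad \ev_I(a+\iota b)=a+Ib .$$
The map $\tau$ is an antilinear ring automorphism with fixed set $\hh$. For $z\in\cc$, $w\in\hh_\cc$ and $a\in\hh$ we have
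\begin{equation}\label{rules}
\ev_I(zw)=z_I\,\ev_I(w),\qquad \ev_I(wa)=\ev_I(w)a,\qquad \ev_{-I}(\tau w)=\ev_I(w).
\end{equation}

\begin{lem}\label{twoslices}
The kernel of $\ev_I$ is a right ideal of $\hh_\cc$. If $I\neq J$, then $(\ev_I,\ev_J):\hh_\cc\to\hh_I\oplus\hh_J$ is an isomorphism of complex vector spaces. In particular, a non-zero element of $\hh_\cc$ is annihilated by at most one $\ev_I$.
\end{lem}

\begin{proof}
The first statement and the linearity follow from (\ref{rules}). If $a+Ib=a+Jb=0$, then $(I-J)b=0$, so that $b=a=0$. Both spaces have dimension $4$.
\end{proof}

Given orthogonal units $I,J\in\s$, we identify $\hh_\cc$ with the algebra of complex $2\times2$ matrices by setting
\begin{equation}\label{matrices}
I=\begin{pmatrix}\iota&0\\0&-\iota\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\mbox{so that}\quad \tau\begin{pmatrix}a&b\\c&d\end{pmatrix}=\begin{pmatrix}\bar d&-\bar c\\-\bar b&\bar a\end{pmatrix}.
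\end{equation}
Then $ww^c=w^cw=\det w$, and the diagonal matrices are the elements of $L_I+\iota L_I$.

For a meromorphic germ $F$ at a point $\xi$ of a Riemann surface, with values in $\cc$ or $\hh_\cc$, we denote by $\val_\xi F$ the least exponent in its Laurent expansion, with $\val_\xi0=+\infty$. We need three classical theorems; see \cite[Theorems 25.6, 26.3, 26.5]{forster}.

\begin{thm}\label{classical}
Let $X$ be a connected non-compact Riemann surface.
\begin{enumerate}
\item Every smooth $(0,1)$-form on $X$ equals $\bar\partial\psi$ for some smooth function $\psi$.
\item Arbitrary principal parts on a closed discrete subset of $X$ are those of a meromorphic function with no other poles.
\item Every function $X\to\zz$ with closed discrete support equals $\xi\mapsto\val_\xi\alpha$ for some meromorphic function $\alpha$.
\end{enumerate}
\end{thm}

It follows that holomorphic germs $\gamma_\xi$, given on a closed discrete set, can be interpolated to any finite orders $N_\xi\geq1$ by a holomorphic function on $X$. Indeed, it suffices to multiply a function $\eta$, with zeros of orders $N_\xi$, by a function with the principal parts of the germs $\gamma_\xi/\eta$. The next lemma is also well known.

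\begin{lem}\label{scalar}
Every meromorphic function $\alpha$ on a connected non-compact Riemann surface equals $\gamma+1/\eta$ for some holomorphic functions $\gamma$ and $\eta\not\equiv0$.
\end{lem}

\begin{proof}
Let $\eta_0$ be a holomorphic function whose zeros are the poles of $\alpha$, with the same orders. At each such point $\xi$, the function $\alpha\eta_0$ is holomorphic and non-zero, so it has a local logarithm. Let $\psi$ be a holomorphic function interpolating these logarithms to the orders $\val_\xi\eta_0$. Then $\gamma=(\alpha\eta_0-\exp\psi)/\eta_0$ is holomorphic, and we take $\eta=\eta_0\exp(-\psi)$.
\end{proof}


\section{The stem surface}\label{surfacesection}

From now on $\Omega$ is a speared domain. Let $D_I=\{z\in\cc : z_I\in\Omega\}$. We regard $f_I$ as the function $z\mapsto f(z_I)$ on $D_I$. The set
$$\widehat\Omega=\{(z,I)\in\cc\times\s : z_I\in\Omega\}$$
is open in $\cc\times\s$. A \textit{box} is a subset $D\times E$ of $\widehat\Omega$, where $D$ is an open disc and $E\subseteq\s$ is open and connected.

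\begin{defi}\label{relation}
Let $\sim$ be the smallest equivalence relation on $\widehat\Omega$ such that:
\begin{itemize}
\item[(i)] $(z,I)\sim(z,J)$ if $I,J$ lie in the same component of $\{K\in\s : z_K\in\Omega\}$;
\item[(ii)] if $(z,I)\sim(z,J)$, then $(w,I)\sim(w,J)$ for all $w$ in the component of $D_I\cap D_J$ which contains $z$.
\end{itemize}
The \textnormal{stem surface} of $\Omega$ is the quotient $X=\widehat\Omega/\!\sim$. We denote the quotient map by $\rho$.
\end{defi}

A relation of this kind, that of hinged points, is used in \cite{speared} to compare local stem functions. Spread domains of a different sort, lying over $\hh$, are studied in \cite{douren}. What matters for us is that the quotient is an ordinary Riemann surface. Equivalent pairs have the same first component, so $\pi(\rho(z,I))=z$ defines a map $\pi:X\to\cc$.

\begin{prop}\label{surface}
$X$ is a connected non-compact Riemann surface, $\pi$ is a local biholomorphism, and $\rho$ is continuous and open. The formula $\sigma(\rho(z,I))=\rho(\bar z,-I)$ defines an antiholomorphic involution of $X$. Its fixed set is $X^0=\pi^{-1}(\rr)$, which $\pi$ maps bijectively onto $\Omega\cap\rr$.
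\end{prop}

\begin{proof}
For each disc $D\subseteq D_I$, the map $z\mapsto\rho(z,I)$ is a section of $\pi$ over $D$. If the images of two such sections, over $D$ and $D'$, have a common point, then by (ii) the sections agree on the connected set $D\cap D'$. Hence the restrictions of $\pi$ to these images form an atlas whose transition maps are identities. Two points with different projections are separated by $\pi$. Two distinct points with the same projection lie on disjoint sections. Thus $X$ is Hausdorff.

By (i), the value $\rho(z,K)$ on a box does not depend on $K$. So $\rho$ is continuous and open, and $X$ is second countable. It is not compact, because $\pi$ is open.

The map $(z,I)\mapsto z_I$ from $\widehat\Omega\cap\{\im z\geq0\}$ onto $\Omega$ is proper, and its fibers are points or spheres. Since $\Omega$ is connected, so is $\widehat\Omega\cap\{\im z\geq0\}$. The same holds for $\widehat\Omega\cap\{\im z\leq0\}$, and the two sets meet along $(\Omega\cap\rr)\times\s$. Hence $X$ is connected.

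Rules (i) and (ii) are invariant under $(z,I)\mapsto(\bar z,-I)$. Therefore $\sigma$ is well defined, and in our charts it reads $z\mapsto\bar z$. Finally, for $x\in\Omega\cap\rr$, rule (i) identifies all the pairs $(x,I)$.
\end{proof}

Let $X^{+}$ and $X^-$ be the subsets of $X$ where $\im\pi>0$ and $\im\pi<0$, and let $X^{\geq}=X^+\cup X^0$. Near $\xi\in X$ we always use the coordinate $t=\pi-\pi(\xi)$. Define $\varpi:\Omega\to X^\geq$ by
$$\varpi(x+yI)=\rho(x+\iota y,I)\qquad(y\geq0).$$
This map is surjective. It is continuous and open, as one sees by using boxes, which at real points can be taken of the form $D\times\s$.

\begin{defi}
The \textnormal{classes} of $\Omega$ are the sets $C_\xi=\varpi^{-1}(\xi)$, for $\xi\in X^\geq$.
\end{defi}

A class is either a real point or a union of caps of one sphere. The properties of $\varpi$ give the following.

\begin{rmk}\label{finite}
A family of classes $\{C_\xi\}_{\xi\in Z}$ is locally finite in $\Omega$ if and only if $Z$ is closed and discrete in $X$. If $\Omega$ is symmetric, then $\pi$ identifies $X$ with the plane domain $D_I$, and the classes are the sets $x+y\s$.
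\end{rmk}

By a \textit{stem function} we mean a meromorphic function $F$ on $X$, with values in $\hh_\cc$, such that $F\circ\sigma=\tau\circ F$. Its Laurent coefficients at the points of $X^0$ lie in $\hh$. The first step of the next proof is the two-slice argument of \cite{local, speared}, applied to meromorphic functions.

\begin{thm}\label{correspondence}
The identities between meromorphic functions
\begin{equation}\label{induced}
f_I(z)=\ev_I\big(F(\rho(z,I))\big)\qquad(I\in\s,\ z\in D_I)
\end{equation}
set up a bijection between semiregular functions $f$ on $\Omega$ and stem functions $F$ on $X$. The function $f$ is regular if and only if $F$ is holomorphic.
\end{thm}

\begin{proof}
Let $f$ be semiregular and let $x\in\Omega\cap\rr$. Each $f_K$ has an expansion $\sum_n(z_K-x)^na_n$ at $x$. Restricting to real $z$, we see that the coefficients $a_n\in\hh$ do not depend on $K$. So the meromorphic germ $G_x(z)=\sum_n(z-x)^na_n$ satisfies $\ev_KG_x=f_K$ for every $K$.

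Now let $(z_0,I)\in\widehat\Omega$. Since $\Omega$ is speared, there is a connected open set $W$, relatively compact in $D_I$, which contains $z_0$ and a real point $x$. By compactness, $W\times E\subseteq\widehat\Omega$ for some open neighborhood $E$ of $I$. Choose $J\in E\setminus\{I\}$. By lemma \ref{twoslices}, there is a unique meromorphic function $G$ on $W$ with $\ev_IG=f_I$ and $\ev_JG=f_J$, and $G=G_x$ near $x$. For every $K\in E$, the identity $\ev_KG=f_K$ thus holds near $x$, and hence on all of $W$.

We have shown that each $(z,I)\in\widehat\Omega$ carries a meromorphic germ $G_{z,I}$ at $z$ such that $\ev_KG_{z,I}=f_K$ for all $K$ near $I$. By lemma \ref{twoslices} this germ is unique. It is therefore locally constant in $I$. Moreover, for fixed $I$, the germs $G_{z,I}$ are those of a single meromorphic function on $D_I$.

Call $(z,I)$ and $(w,J)$ related if $z=w$ and $G_{z,I}=G_{w,J}$. This equivalence relation satisfies (i) by local constancy and (ii) by the identity theorem. So it contains $\sim$, and the germs define a meromorphic function $F$ on $X$ satisfying (\ref{induced}). The meromorphic functions $F$ and $\tau\circ F\circ\sigma$ agree on $X^0$, hence everywhere. Thus $F$ is a stem function. It is unique, because (\ref{induced}) forces $F=f$ on $X^0$.

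Conversely, let $F$ be a stem function. By (\ref{rules}), the right-hand side of (\ref{induced}) is a meromorphic $\hh_I$-valued function of $z$, and its value is unchanged when $(z,I)$ is replaced by $(\bar z,-I)$. Its value at a real point does not depend on $I$, since the Laurent coefficients of $F$ there lie in $\hh$. So (\ref{induced}) defines a semiregular function, which is regular if $F$ is holomorphic. If $F$ has a pole at $\rho(z,I)$, with leading coefficient $c$, then $\ev_K(c)\neq0$ for some $K$ in a box around $(z,I)$, and $f_K$ has a pole at $z$.
\end{proof}

We denote the stem functions of $f,g,u,\dots$ by $F,G,U,\dots$. We let $f*g$, $f^c$ and $f^s$ be the functions with stem functions $FG$, $F^c$ and $\det F$. On the real axis they equal $fg$, $\bar f$ and $|f|^2$, so they agree with the usual operations wherever those have been defined. If $f\not\equiv0$ then $\det F\not\equiv0$, and $F^{-1}=F^c/\det F$ is the stem function of $f^{-*}$. Hence the semiregular functions form a division algebra, as is known in the settings of \cite{poles, singularities, geometric}. We write $\reg$ for the subalgebra of regular functions. A function $u\in\reg$ is invertible if and only if $\det U$ has no zeros in $X$.

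For a complex function $\alpha$ on $X$, put $\alpha^\sharp=\overline{\alpha\circ\sigma}$.

\begin{lem}\label{splitting}
Fix orthogonal $I,J\in\s$. Under the identification (\ref{matrices}), the stem functions are the matrices
\begin{equation}\label{stemmatrix}
F=\begin{pmatrix}\alpha&\beta\\-\beta^\sharp&\alpha^\sharp\end{pmatrix}
\end{equation}
with $\alpha,\beta$ arbitrary meromorphic functions on $X$, and
$$f_I(z)=\alpha(\rho(z,I))_I+\beta(\rho(z,I))_I\,J .$$
In particular, $f$ preserves $L_I$ if and only if $F=\diag(\alpha,\alpha^\sharp)$.
\end{lem}

\begin{proof}
The first statement follows from the formula for $\tau$ in (\ref{matrices}). For the second, note that $F=\diag(\alpha,\alpha^\sharp)+\diag(\beta,\beta^\sharp)J$, and that $\ev_I$ maps
$$\diag(a,d)=\frac{a+d}{2}+\frac{a-d}{2\iota}\,I$$
to $a_I$. Thus $f$ preserves $L_I$ exactly when $\beta$ vanishes on the open set $\rho(D_I\times\{I\})$, that is, when $\beta\equiv0$.
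\end{proof}


\section{Invertible regular functions}\label{unitsection}

The normal form rests on two facts about invertible functions. The first is that their jets can be prescribed freely. For related interpolation results on symmetric domains, see \cite{cousin, prescribing}.

\begin{lem}\label{interpolation}
Let $Z\subseteq X^\geq$ be closed and discrete. For each $\xi\in Z$, let $N_\xi\geq1$ and let $W_\xi$ be a holomorphic $\hh_\cc$-valued germ at $\xi$, whose Taylor coefficients lie in $\hh$ if $\xi\in X^0$. There exists a holomorphic stem function $W$ with
$$\val_\xi(W-W_\xi)\geq N_\xi\qquad(\xi\in Z).$$
If every $W_\xi(\xi)$ is invertible, then $W$ can be chosen invertible at every point of $X$.
\end{lem}

\begin{proof}
Set $W_{\sigma\xi}=\tau\circ W_\xi\circ\sigma$ and $N_{\sigma\xi}=N_\xi$, which is consistent at the points of $X^0$. The set $Z\cup\sigma Z$ is closed and discrete. Interpolating entry by entry, we find a holomorphic function $\widetilde W$ with the required jets on this set. Then $W=\frac12(\widetilde W+\tau\circ\widetilde W\circ\sigma)$ is a stem function with the same jets.

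Suppose now that each $c_\xi=W_\xi(\xi)$ is invertible. Write $c_\xi=\exp A_\xi$ with $A_\xi\in\hh_\cc$ constant. If $\xi\in X^0$, then $c_\xi$ is a non-zero quaternion and we take $A_\xi\in\hh$. The germ $c_\xi^{-1}W_\xi$ equals $1$ at $\xi$, so the logarithmic series gives a holomorphic germ $B_\xi$ with $\exp B_\xi=c_\xi^{-1}W_\xi$. Its coefficients lie in $\hh$ if $\xi\in X^0$. By the first part, there are holomorphic stem functions $A,B$ which interpolate the germs $A_\xi,B_\xi$ to the orders $N_\xi$. Then $W=\exp A\,\exp B$ is an everywhere invertible stem function with the required jets.
\end{proof}

The second fact is that the symmetrization of an invertible function is also the symmetrization of one which preserves $L_I$. Square roots are not available when $X$ is multiply connected. We use instead the fact that $X^0$ separates $X^+$ from $X^-$.

\begin{lem}\label{norm}
Let $\delta$ be a holomorphic function without zeros on $X$, such that $\delta^\sharp=\delta$ and $\delta>0$ on $X^0$. Then $\delta=\omega\omega^\sharp$ for some holomorphic function $\omega$ without zeros.
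\end{lem}

\begin{proof}
The set $Y=\{\re\delta>0\}$ is open and $\sigma$-invariant, and it contains $X^0$. Hence $X^+\setminus Y$ and $X^-\setminus Y$ are disjoint closed sets, exchanged by $\sigma$. Choose a smooth real function $\chi_0$ equal to $1$ near the first set and to $0$ near the second. The function $\chi=\frac12(\chi_0+1-\chi_0\circ\sigma)$ has the same properties, and $\chi+\chi\circ\sigma=1$. With $\Log$ denoting the principal logarithm, define
$$\omega_0=\begin{cases}\exp(\chi\Log\delta)&\mbox{on }Y,\\ \delta&\mbox{on }X^+\setminus Y,\\ 1&\mbox{on }X^-\setminus Y.\end{cases}$$
This function is smooth, it has no zeros, and $\omega_0\omega_0^\sharp=\delta$.

By theorem \ref{classical}, there is a smooth $\psi$ with $\bar\partial\psi=-\bar\partial\omega_0/\omega_0$. Then $\omega_1=\omega_0\exp\psi$ is holomorphic and has no zeros. Let $\theta=\psi+\psi^\sharp$. Since $\exp\theta=\omega_1\omega_1^\sharp/\delta$ is holomorphic and $\theta$ is continuous, $\theta$ is holomorphic. Moreover $\theta^\sharp=\theta$. So $\omega=\omega_1\exp(-\theta/2)$ satisfies $\omega\omega^\sharp=\delta$.
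\end{proof}


\section{The normal form}\label{normalsection}

We first attach two integers to each class.

\begin{defi}
For a semiregular function $f\not\equiv0$ and $\xi\in X^\geq$, let
$$m_f(\xi)=\val_\xi F,\qquad n_f(\xi)=\val_\xi\det F-2m_f(\xi).$$
Define $d_f:X\to\zz$ by $d_f(\xi)=m_f(\xi)$ and $d_f(\sigma\xi)=m_f(\xi)+n_f(\xi)$ for $\xi\in X^\geq$.
\end{defi}

Clearly $n_f\geq0$. At a point of $X^0$ the leading coefficient of $F$ is a non-zero quaternion, so $n_f=0$ there and $d_f$ is well defined. We have $m_f(\xi)=n_f(\xi)=0$ exactly when $F$ is holomorphic and invertible at $\xi$. Hence the support of $d_f$ is closed and discrete. For a sphere contained in a ball, $2|m_f|$ is the spherical multiplicity or spherical order of \cite{poles}, according to the sign of $m_f$, and $n_f$ is the isolated multiplicity. Their reading as the local exponents of a matrix also appears in \cite{value}.

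Fix $I\in\s$ and an identification (\ref{matrices}).

\begin{lem}\label{localform}
Let $f\not\equiv0$ be semiregular, let $\xi\in X^\geq$ and put $m=m_f(\xi)$, $n=n_f(\xi)$. Let $\Phi=\diag(\alpha,\alpha^\sharp)$, where $\alpha$ is meromorphic on $X$ with $\val_\xi\alpha=m$ and $\val_{\sigma\xi}\alpha=m+n$. Then
$$F=U_\xi\Phi V_\xi$$
for some invertible holomorphic germs $U_\xi,V_\xi$ at $\xi$. If $\xi\in X^0$, their Taylor coefficients can be taken in $\hh$.
\end{lem}

\begin{proof}
If $\xi\in X^0$, then $t^{-m}F$ and $t^{-m}\Phi$ are invertible holomorphic germs with coefficients in $\hh$. We take $U_\xi=F\Phi^{-1}$ and $V_\xi=1$.

If $\xi\in X^+$, then $t^{-m}F$ is holomorphic and one of its entries does not vanish at $\xi$. Move this entry to the upper left corner, and clear its row and its column by elementary operations. The remaining entry has valuation $n$, as we see from the determinant. So, up to invertible holomorphic factors on both sides, $F$ equals $\diag(t^m,t^{m+n})$. Since $\val_\xi\alpha^\sharp=\val_{\sigma\xi}\alpha$, the same is true of $\Phi$.
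\end{proof}

Global diagonal reduction of holomorphic matrices is classical \cite{wedderburn, helmer}. That reduction, however, disregards the symmetry $F\circ\sigma=\tau\circ F$, which all three of our factors must satisfy. We proceed by building the middle factor first, interpolating the right factor, and solving for the left one. The following statement contains theorem \ref{intronormal}, which is trivial for $f\equiv0$.

\begin{thm}[Normal form]\label{normal}
Let $f\not\equiv0$ be semiregular on $\Omega$. There exist unimodular $u,v\in\reg$ and a semiregular function $\varphi$ preserving $L_I$ such that $f=u*\varphi*v$. The stem function of $\varphi$ is $\diag(\alpha,\alpha^\sharp)$, where $\val_\xi\alpha=d_f(\xi)$ for all $\xi\in X$.
\end{thm}

\begin{proof}
By theorem \ref{classical}, there is a meromorphic function $\alpha$ with $\val_\xi\alpha=d_f(\xi)$ for all $\xi$. Let $\Phi=\diag(\alpha,\alpha^\sharp)$. Let $Z$ be the closed discrete set of those $\xi\in X^\geq$ at which $(m_f,n_f)\neq(0,0)$. At each $\xi\in Z$, write $F=U_\xi\Phi V_\xi$ as in lemma \ref{localform}. By lemma \ref{interpolation}, there is an everywhere invertible holomorphic stem function $V$ with
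$$\val_\xi(V-V_\xi)\geq n_f(\xi)+1\qquad(\xi\in Z).$$
We claim that the stem function
$$U=FV^{-1}\Phi^{-1}$$
is holomorphic and invertible everywhere. By symmetry, it is enough to check this on $X^\geq$. Outside $Z$, all three factors are holomorphic and invertible. Let $\xi\in Z$, $m=m_f(\xi)$ and $n=n_f(\xi)$. Then $V_\xi V^{-1}=1+Q$ with $\val_\xi Q\geq n+1$, and
$$U=U_\xi\,(1+\Phi Q\Phi^{-1}).$$
Since $\val_\xi\Phi=m$ and $\val_\xi\Phi^{-1}=-(m+n)$, we get
$$\val_\xi(\Phi Q\Phi^{-1})\geq m+(n+1)-(m+n)=1 .$$
This proves the claim. Thus $F=U\Phi V$ with $U,V$ invertible.

It remains to normalize the determinants. The functions $\det U$ and $\det V$ have no zeros and are invariant under $\sharp$. On $X^0$ they equal $|u|^2$ and $|v|^2$, so they are positive there. By lemma \ref{norm}, $\det U=\omega_1\omega_1^\sharp$ and $\det V=\omega_2\omega_2^\sharp$, with $\omega_1,\omega_2$ holomorphic and without zeros. Replace $U$, $\alpha$, $V$ by
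$$U\diag(\omega_1,\omega_1^\sharp)^{-1},\qquad\omega_1\alpha\,\omega_2,\qquad\diag(\omega_2,\omega_2^\sharp)^{-1}V .$$
The product $U\Phi V$ and the valuations of $\alpha$ are unchanged, and now $\det U=\det V=1$.
\end{proof}

The normal form classifies semiregular functions up to factors on both sides.

\begin{cor}\label{classification}
Let $f,g\not\equiv0$ be semiregular on $\Omega$.
\begin{enumerate}
\item We have $g=u*f*v$ for some invertible $u,v\in\reg$ if and only if $m_f=m_g$ and $n_f=n_g$.
\item We have $g=u*f*v$ for some unimodular $u,v\in\reg$ if and only if $m_f=m_g$ and $f^s=g^s$.
\end{enumerate}
\end{cor}

\begin{proof}
Invertible factors do not change the valuations of $F$ and $\det F$, and unimodular factors do not change $\det F$. So the conditions are necessary. Conversely, each of them implies $d_f=d_g$. The normal forms of $f$ and $g$ are then given by functions $\alpha$ and $\omega\alpha$, with $\omega$ holomorphic and without zeros. They differ by the invertible factor $\diag(\omega,\omega^\sharp)$. If $f^s=g^s$, then $\omega\omega^\sharp=1$ and this factor is unimodular.
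\end{proof}

\begin{rmk}
If $f$ is regular, then so is $\varphi$. Moreover $\varphi^s=f^s$ and $m_\varphi=m_f$. On a symmetric slice domain, $\varphi$ is therefore a semi-model of $f$ in the sense of \cite{models}. In this case theorem \ref{normal} adds that the semi-model can be taken to preserve $L_I$, that it differs from $f$ by unimodular factors, and that simple connectivity is not needed.
\end{rmk}


\section{Regular quotients}\label{quotientsection}

We now prove theorem \ref{introsum}.

\begin{thm}\label{sum}
Every semiregular function $f$ on $\Omega$ equals $g+h^{-*}$ for some $g,h\in\reg$ with $h\not\equiv0$.
\end{thm}

\begin{proof}
If $f\equiv0$, take $g=-1$ and $h=1$. Otherwise write $F=U\diag(\alpha,\alpha^\sharp)V$ as in theorem \ref{normal}, and $\alpha=\gamma+1/\eta$ as in lemma \ref{scalar}. The stem functions
$$G=U\diag(\gamma,\gamma^\sharp)V,\qquad H=V^{-1}\diag(\eta,\eta^\sharp)U^{-1}$$
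are holomorphic, and $F=G+H^{-1}$.
\end{proof}

A single function $h$ thus serves as least denominator on both sides.

\begin{cor}\label{lowest}
Let $f=g+h^{-*}$ as above, and put $k=h*g+1$, $k'=g*h+1$. Then
$$f=h^{-*}*k=k'*h^{-*},\qquad k-h*g=k'-g*h=1,$$
and
$$\{d\in\reg : d*f\in\reg\}=\reg*h,\qquad\{d\in\reg : f*d\in\reg\}=h*\reg .$$
In particular, the semiregular functions on $\Omega$ are the classical ring of quotients of $\reg$.
\end{cor}

\begin{proof}
The identities are immediate. For $d\in\reg$, the function $d*f$ is regular if and only if $d*h^{-*}$ is regular, that is, if and only if $d\in\reg*h$. The other side is analogous.
\end{proof}

Applied to a quotient of two regular functions, theorem \ref{sum} says that one division with remainder already produces their greatest common divisor.

\begin{cor}\label{bezout}
For all $a,b\in\reg$ with $a\not\equiv0$, there exists $g\in\reg$ such that
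$$a*\reg+b*\reg=(b-a*g)*\reg .$$
Consequently, every finitely generated right or left ideal of $\reg$ is principal. Moreover, $\reg$ has stable rank one: if $a*\reg+b*\reg=\reg$, then $b-a*g$ is invertible for some $g\in\reg$.
\end{cor}

\begin{proof}
Write $a^{-*}*b=g+h^{-*}$ and let $d=b-a*g\in\reg$. Then $d=a*h^{-*}$, so that $a=d*h$ and $b=d*(h*g+1)$. This proves the equality. By induction, finitely generated right ideals are principal. Left ideals are handled by the anti-automorphism $f\mapsto f^c$. If the ideal is $\reg$, then $d^{-*}\in\reg$. In the last statement the case $a\equiv0$ is trivial.
\end{proof}

On a symmetric slice domain, it is proven in \cite{ideals} that $a*g_1+b*g_2=1$ can be solved when $a,b$ have no common zeros. Corollary \ref{bezout} shows that $g_2$ can be taken invertible.

The representation in theorem \ref{source}, whose denominator preserves $L_I$, also holds globally.

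\begin{thm}\label{slicequotient}
Let $f$ be semiregular on $\Omega$ and let $I\in\s$. There exist $P,g\in\reg$, with $P\not\equiv0$ preserving $L_I$, such that $f=P^{-*}*g$ on $\Omega$. The zeros of $P_I$ are the poles of $f_I$, with the same orders, and $g$ vanishes at none of them.
\end{thm}

\begin{proof}
Write $F$ as in (\ref{stemmatrix}). Choose a holomorphic $\eta$ on $X$ with
$$\val_\xi\eta=\max\{0,-\val_\xi\alpha,-\val_\xi\beta\}$$
for all $\xi$, and let $P$ have stem function $\diag(\eta,\eta^\sharp)$. The stem function of $g=P*f$ is the matrix (\ref{stemmatrix}) formed with $\eta\alpha$ and $\eta\beta$, so it is holomorphic. By lemma \ref{splitting}, $g_I=P_If_I$, and the maximum above at $\xi=\rho(z,I)$ is $ord_f(z_I)$. The remaining statements follow.
\end{proof}

The next example shows that both outer factors are needed in the normal form. It also shows that the denominators of theorems \ref{source} and \ref{slicequotient} cannot in general be least denominators, whatever the choice of $I$.

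\begin{ex}
Let $\Omega=\hh$ and $f(q)=(q-i)^{-*}+(q-2j)^{-*}$, so that
$$F(z)=\frac{z+i}{z^2+1}+\frac{z+2j}{z^2+4}.$$
The leading coefficients of $F$ at its poles $\iota$ and $2\iota$ are annihilated by $\ev_{-i}$ and $\ev_{-j}$, respectively.

Suppose that $f=g+\varphi*v$, with $g$ regular, $v$ invertible and $\varphi$ preserving some $L_I$. Since $\ker\ev_{-i}$ is a right ideal, it contains the leading coefficient of $\Phi=(F-G)V^{-1}$ at $\iota$. This coefficient is a non-zero element $a+\iota b$ with $a,b\in L_I$. From $a-ib=0$ we get $i=ab^{-1}\in L_I$. In the same way $j\in L_I$, which is impossible.

In particular $f\neq\varphi*v$. The same argument applied to $f^c$ shows that $f\neq u*\varphi$. Finally, write $f=g+h^{-*}$. Any generator of $\reg*h$ has the form $h'=v*h$ with $v$ invertible, and $f=g+(h')^{-*}*v$. Hence $h'$ preserves no complex line.
\end{ex}


\section{Poles of semiregular functions}\label{polesection}

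The construction of section \ref{normalsection} can be run backwards. It then produces functions with prescribed Laurent expansions, to any finite orders, and with no further zeros or poles. On symmetric domains this can also be deduced from the results of \cite{cousin}.

\begin{thm}\label{prescription}
Let $Z\subseteq X^\geq$ be closed and discrete. For each $\xi\in Z$, let $r_\xi\not\equiv0$ be semiregular on $\Omega$, with stem function $R_\xi$, and let $N_\xi\in\zz$. There exists a semiregular function $f$ on $\Omega$ such that
$$\val_\xi(F-R_\xi)\geq N_\xi\qquad(\xi\in Z),$$
while $F$ is holomorphic and invertible at every point of $X^\geq\setminus Z$.
\end{thm}

\begin{proof}
For $\xi\in Z$, let $m_\xi=m_{r_\xi}(\xi)$ and $n_\xi=n_{r_\xi}(\xi)$. Choose a meromorphic $\alpha$ with $\val_\xi\alpha=m_\xi$ and $\val_{\sigma\xi}\alpha=m_\xi+n_\xi$ for $\xi\in Z$, and with no other zeros or poles. Let $\Phi=\diag(\alpha,\alpha^\sharp)$. By lemma \ref{localform}, $R_\xi=U_\xi\Phi V_\xi$ at each $\xi\in Z$. By lemma \ref{interpolation}, there are everywhere invertible holomorphic stem functions $U,V$ which interpolate $U_\xi,V_\xi$ to the orders $\max\{1,N_\xi-m_\xi\}$. Put $F=U\Phi V$. Then
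$$F-R_\xi=(U-U_\xi)\Phi V+U_\xi\Phi(V-V_\xi)$$
has valuation at least $N_\xi$ at $\xi$.
\end{proof}

We can now prove theorem \ref{intropoles} in a more precise form. Note that the first part allows one exceptional point in a whole class, which may consist of several caps.

\begin{thm}[Structure of the poles]\label{structure}
Let $\Omega$ be a speared domain.
\begin{enumerate}
\item Let $f\not\equiv0$ be semiregular on $\Omega$. The classes containing a point of positive order are the $C_\xi$ with $m_f(\xi)<0$, and they form a locally finite family. On such a class $ord_f=-m_f(\xi)$, except at one point at most. The exceptional point, if it exists, is non-real and has smaller order.
\item Let $\{C_\xi\}_{\xi\in Z}$ be a locally finite family of classes, and let $k_\xi\geq1$ be integers. In some of the non-real classes of the family, choose a point $p_\xi$ and an integer $l_\xi$ with $0\leq l_\xi<k_\xi$. Then there is a semiregular function on $\Omega$ which has order $l_\xi$ at each $p_\xi$, order $k_\xi$ at all other points of $C_\xi$, and neither zeros nor poles outside $\bigcup_{\xi\in Z}C_\xi$.
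\end{enumerate}
\end{thm}

\begin{proof}
Let $\xi\in X^\geq$, $z_0=\pi(\xi)$ and $m=m_f(\xi)$. Write $F=t^m(c+O(t))$ with $c\neq0$. For each $K$ with $\rho(z_0,K)=\xi$, formula (\ref{induced}) gives
$$f_K(z)=(z-z_0)_K^{\,m}\,\big(\ev_K(c)+O(|z-z_0|)\big).$$
If $m\geq0$, there are no poles in $C_\xi$. If $m<0$, the order at $(z_0)_K$ is $-m$ when $\ev_K(c)\neq0$, and it is smaller otherwise. For $\xi\in X^0$ we have $\ev_K(c)=c\neq0$. For $\xi\in X^+$ the class is infinite, and by lemma \ref{twoslices} at most one $K$ is exceptional. Since the poles of $F$ form a closed discrete set, remark \ref{finite} completes the proof of the first statement.

For the second statement, $Z$ is closed and discrete by remark \ref{finite}. Fix $\xi\in Z$, with $\pi(\xi)=x+\iota y$, and drop the index from $k_\xi,l_\xi,p_\xi$. Let $\Delta(q)=(q-x)^2+y^2$ and set
$$r_\xi(q)=\begin{cases}(q-x)^{-k}&\mbox{if }y=0,\\ \Delta(q)^{-k}&\mbox{if $y>0$ and no point has been chosen},\\ \Delta(q)^{-k}(q-p)^{*(k-l)}&\mbox{if $p=x+yI$ has been chosen}.\end{cases}$$
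In the first two cases, $r_\xi$ has order $k$ throughout $C_\xi$. In the third case its restriction to $L_I$ is $(q-p)^{-l}(q-\bar p)^{-k}$, which has order $l$ at $p$. Moreover, the coefficient of $t^{-k}$ in $R_\xi$ is a non-zero complex multiple of
$$(\iota-I)^{k-l}=(2\iota)^{k-l-1}(\iota-I),$$
and $\ev_K(\iota-I)=K-I$. So $r_\xi$ has order $k$ at all other points of $C_\xi$.

Apply theorem \ref{prescription} with $N_\xi=0$. As $F-R_\xi$ is holomorphic at $\xi$, the functions $f$ and $r_\xi$ have the same orders on $C_\xi$. At the points of $X^\geq\setminus Z$, the value of $F$ is invertible, so it lies in none of the proper right ideals $\ker\ev_K$. Hence $f$ has neither zeros nor poles on the corresponding classes.
\end{proof}

The classes also determine when the symmetric theory applies. Let $\widetilde\Omega$ be the \textit{symmetric completion} of $\Omega$, that is, the union of the sets $x+y\s$ which meet $\Omega$. It is a symmetric slice domain, with stem surface $\pi(X)$. If a function on $\widetilde\Omega$ has stem function $G$, then its restriction to $\Omega$ has stem function $G\circ\pi$. Sufficient conditions for extension to $\widetilde\Omega$ are given in \cite{local, speared}; see also \cite{existence} for domains of existence in the slice topology.

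\begin{cor}
The following are equivalent:
\begin{enumerate}
\item no sphere $x+y\s$ contains more than one class of $\Omega$;
\item every regular function on $\Omega$ extends to a regular function on $\widetilde\Omega$;
\item every semiregular function on $\Omega$ extends to a semiregular function on $\widetilde\Omega$.
\end{enumerate}
\end{cor}

\begin{proof}
The first condition means that $\pi$ is injective. If it holds, then $\Omega$ and $\widetilde\Omega$ have the same stem functions, and the other two conditions follow. If it fails, take distinct $\xi,\xi'\in X^+$ with the same projection. By lemma \ref{interpolation}, there is a holomorphic stem function with $F(\xi)=0$ and $F(\xi')=1$. It is not of the form $G\circ\pi$, so $f$ has no semiregular extension.
\end{proof}

We end with a slice domain on which the quotient representation cannot be obtained from the symmetric completion.

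\begin{ex}\label{sheets}
Let $E_1,E_2,\dots$ be pairwise disjoint, non-empty, connected open subsets of $\s$. Let $T_\nu\subset\cc$ be the set of points at distance less than $1/4$ from the polygonal path with vertices $\nu+\iota/2$, $\nu+3\iota$, $3\iota$. For $\nu\neq\mu$, we have $T_\nu\cap T_\mu\subset\{\im z>2\}$. Put
$$\Omega=\{z_K : |\im z|<1,\ K\in\s\}\cup\bigcup_{\nu\geq1}\{z_K : z\in T_\nu,\ K\in E_\nu\}.$$
This set is open. Each $D_I$ is the strip $|\im z|<1$, with $T_\nu$ attached if $I\in E_\nu$, and with the reflection of $T_\mu$ attached if $-I\in E_\mu$. So $\Omega$ is a slice domain.

On $\widehat\Omega$, declare $(z,I)\approx(z,J)$ in the following cases: when $|\im z|<1$; when $\im z\geq1$ and $I,J$ lie in the same $E_\nu$; when $\im z\leq-1$ and $-I,-J$ lie in the same $E_\nu$. This equivalence relation satisfies rule (i) of definition \ref{relation}. To check (ii), let $(z,I)\approx(z,J)$, and let $w$ lie in the same component of $D_I\cap D_J$ as $z$. Suppose $\im w\geq1$, so that $I\in E_\nu$ and $J\in E_\mu$ for some $\nu,\mu$. If $\nu\neq\mu$, then $D_I\cap D_J$ misses the line on which the imaginary part is $1$. Hence $\im z>1$, contradicting $(z,I)\approx(z,J)$. Thus $(w,I)\approx(w,J)$. The case $\im w\leq-1$ is symmetric, and the case $|\im w|<1$ is trivial.

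It follows that $\approx$ contains $\sim$, so the caps $3E_\nu$ of the sphere $3\s$ are distinct classes. They correspond to points of the closed discrete set $\pi^{-1}(3\iota)$. By theorem \ref{structure}, some semiregular function $f$ on $\Omega$ has order $\nu$ on $3E_\nu$ for every $\nu$.

Let $d\not\equiv0$ be regular on $\widetilde\Omega$, with stem function $G$. If $d*f$ or $f*d$ were regular on $\Omega$, the poles of $F$ over $3\iota$ would all have order at most $\val_{3\iota}\det G$, which is false. So $f$ has no denominator that extends to $\widetilde\Omega$. Nevertheless, theorem \ref{sum} gives $f=g+h^{-*}$ with $g,h$ regular on $\Omega$.
\end{ex}


\end{document}
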